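\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Lie}{\operatorname{Lie}}

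\title[Lie Formality of Matrix Algebras]{The Stable Range for Lie
Formality of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a DG algebra over a field of characteristic $0$. Manetti
proved that gauge $m$-formality of the DG Lie algebra $\gl_n(A)$ implies
gauge $m$-formality of $A$ for $m \leq n-2$, and asked whether this
remains true for $m \leq 2n-3$. We show that it fails at $m = n-1$, for
every $n \geq 2$. More generally, we determine all the ways in which the
order of formality of $\gl_n(A)$ can depend on $n$. For commutative $A$
we prove the implication in the larger range
$m \leq 2 \lceil n/2 \rceil - 1$, and show that this range is optimal.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Formality of Matrix Algebras}
Throughout the paper $\K$ is a field of characteristic $0$. DG algebras
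are associative, and need not have a unit. Given a DG algebra $A$, the
$n \times n$ matrices over $A$ form a DG Lie algebra $\gl_n(A)$ under the
graded commutator. The motivating case is the derived endomorphism
algebra of a sheaf or complex $E$. There $A$ controls the noncommutative
deformations of $E$, and $\gl_n(A)$ controls the ordinary deformations of
$E^{\oplus n}$.

The algebra $A$ is called {\em gauge $m$-formal} if it has a minimal
$\mathrm{A}_\infty$ model whose operations of arities $3, \ldots, m+2$
vanish. It is more convenient for us to record the first arity that
cannot be removed. We call it the {\em obstruction arity}
$\ob(A) \in \{ 3, 4, \ldots, \infty \}$. Thus $A$ is gauge $m$-formal
if and only if $\ob(A) > m+2$. The same definitions apply to DG Lie
algebras, and one always has $\ob(\gl_n(A)) \geq \ob(A)$.

M. Manetti showed that equality holds in a stable range.

\begin{thm}[{Manetti, \cite[Theorem 4.4]{Ma2}}] \label{thm:man}
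If $\gl_{m+2}(A)$ is gauge $m$-formal, then so is $A$.
\end{thm}

So $n \times n$ matrices detect an obstruction of arity at most $n$. They
can miss one of arity $2n$, because of the Amitsur--Levitzki identity; see
\cite[Example 4.7]{Ma2}. Since $n \times n$ matrices satisfy no polynomial
identity of smaller degree, Manetti asked:

\begin{que}[{\cite[Question 4.5]{Ma2}}] \label{que:man}
Suppose $m \leq 2n-3$ and $\gl_n(A)$ is gauge $m$-formal. Is $A$ gauge
$m$-formal?
\end{que}

In this paper we answer the question, and find the exact range, both for
arbitrary and for commutative DG algebras.

\subsection{The Associative Range}
In general the answer is negative, from the first undecided value of $m$
onwards.

\begin{thm}[Sharpness] \label{thm:A}
For every $n \geq 2$ there is a finite dimensional unital DG algebra $A$
such that $\gl_n(A)$ is formal, and $A$ is not gauge $(n-1)$-formal.
\end{thm}

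This is a special case of the next result. It says that apart from
monotonicity, Theorem \ref{thm:man} is the only constraint on the numbers
$\ob(\gl_n(A))$.

\begin{thm}[Classification] \label{thm:B}
Let $(p_n)_{n \geq 1}$ be a sequence in $\{ 3, 4, \ldots, \infty \}$, with
minimum $p$. There is a DG algebra $A$ with $\ob(\gl_n(A)) = p_n$ for all
$n$ if and only if the sequence is non-increasing, and $p_n = p$ for all
$n \geq p$.
\end{thm}

A fuller statement is Theorem \ref{thm:class} below. All these sequences
also occur for perfect complexes on smooth projective varieties
(Corollary \ref{cor:geom}).

The examples come from the Cayley--Hamilton identity. This identity has
degree $n$, but it involves traces. We choose the multiplication on
$\mathrm{H}(A)$ so that all terms of a suitable multiple of it, except for
one monomial, are coboundaries.

\subsection{The Commutative Range}
For commutative DG algebras the range is larger, and it depends on the
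parity of $n$.

\begin{thm}[Commutative Range] \label{thm:C}
Let $n \geq 2$. Put $c(n) := n-1$ if $n$ is even, and $c(n) := n$ if $n$
is odd.
\begin{enumerate}
\item Let $A$ be a commutative DG algebra and $m \leq c(n)$. If $\gl_n(A)$
is gauge $m$-formal, then so is $A$.
\item There is a finite dimensional unital commutative DG algebra $A$ such
that $\gl_n(A)$ is formal, and $A$ is not gauge $(c(n)+1)$-formal.
\end{enumerate}
\end{thm}

This is restated as Theorem \ref{thm:comm}. It follows that for commutative
algebras the answer to Question \ref{que:man} is positive for $n = 2, 3$,
and negative for every $n \geq 4$.

Part (1) is proved by studying the Lie component of a trace identity. For
part (2) we consider matrices indexed by the vertices of a polygon, that
commute unless the vertices are adjacent. Certain trace identities then
turn into products of Eulerian polynomials. These products are linearly
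independent because the even Bernoulli numbers are nonzero, and a
dimension count finishes the proof.

\subsection{Discussion of Related Work}
The closest work is \cite{Ma2}. Our method in Section \ref{sec:trace},
namely averaging a cochain over $\GL_n$ and expanding it in trace
monomials, is the one used there. It goes back to Loday and Quillen
\cite{LQ} and to Tsygan \cite{Ts}. The existence of nonformal algebras $A$
with $\gl_n(A)$ formal is noted in \cite[Remark 6.2]{Ma2}. Our contribution
is to find the lowest arity in which this happens.

The description of trace identities is due to Procesi \cite{Pro} and
Razmyslov \cite{Ra}. The obstruction theory in Section \ref{sec:back} is
standard; see Kaledin \cite{Ka} and Manetti \cite{Ma1}. Barr \cite{Ba}
showed that the Harrison complex is a direct summand of the Hochschild
complex, and Saleh \cite{Sa} used this to compare commutative and
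associative formality. Lemma \ref{lem:orient} is an elementary case of
Pretzel's theorem on reorienting graphs \cite{Pre}.

\section{Background on Minimal Models} \label{sec:back}

We recall a few facts, for which the references are \cite[Chapter 10]{LV}
and \cite{CG}. A DG algebra $A$ has a {\em minimal model}. This is an
$\mathrm{A}_\infty$ structure $\mu = (\mu_2, \mu_3, \ldots)$ on
$H := \mathrm{H}(A)$, unique up to {\em isotopy}, i.e.\ up to an
$\mathrm{A}_\infty$ morphism whose linear term is the identity. DG Lie
algebras have minimal $\mathrm{L}_\infty$ models in the same sense. If $A$
is commutative, then $\mu$ can be chosen to be a $\mathrm{C}_\infty$
structure, meaning that the $\mu_j$ are Harrison cochains. An algebra is
{\em formal} if it has a minimal model with $\mu_j = 0$ for all $j \geq 3$.

We regard operations as maps on the shifted space $H[1]$. So the $\mu_j$
have degree $1$, and the components of an isotopy have degree $0$. The
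Hochschild or Chevalley--Eilenberg differential is $\delta := [\mu_2, -]$.

Let $M_n$ be the algebra of $n \times n$ matrices over $\K$. Tensoring a
minimal model of $A$ with $M_n$ and symmetrizing gives a minimal model of
$\gl_n(A)$; see \cite[Proposition 2.8]{Ma2}. We call it the {\em induced
model}. Its operations are $\GL_n$-equivariant.

\begin{dfn}
Let $p \geq 3$. A minimal model is called {\em $p$-reduced} if $\mu_j = 0$
for $3 \leq j < p$. The {\em obstruction arity} of a DG algebra, or of a DG
Lie algebra, is the supremum of the numbers $p$ for which it has a
$p$-reduced minimal model.
\end{dfn}

\begin{lem} \label{lem:obs}
Let $B$ be a DG algebra or a DG Lie algebra, with a $p$-reduced minimal
model $\mu$. Then $\ob(B) > p$ if and only if $\mu_p$ is a coboundary.
\end{lem}

\begin{proof}
A cochain $\phi$ of degree $0$ and arity at least $2$ extends to a locally
nilpotent coderivation, so it gives an isotopy $\exp(\phi)$. If
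$\mu_p = \delta \phi$, with $\phi$ of arity $p-1$, then conjugation by
$\exp(\phi)$ removes $\mu_p$ and leaves the lower operations unchanged.

Conversely, let $f$ be an isotopy from $\mu$ to a $(p+1)$-reduced model
$\mu'$. Suppose that $f_i = 0$ for $2 \leq i < j$, where
$2 \leq j \leq p-1$. The morphism equation in arity $j+1$ is
$\mu_{j+1} = \delta f_j$. If $j < p-1$, it says that $f_j$ commutes with
$\mu_2$. Then the conjugate of $\mu'$ by $\exp(-f_j)$ is still
$(p+1)$-reduced, and after replacing $f$ with $\exp(-f_j) \circ f$ we have
$f_j = 0$. By induction we arrive at $j = p-1$, and
$\mu_p = \delta f_{p-1}$.
\end{proof}

\begin{prop} \label{prop:basic}
Let $\g$ and $\h$ be DG Lie algebras, and let $A$ be a DG algebra.
\begin{enumerate}
\item $\ob(\g \times \h) = \min(\ob(\g), \ob(\h))$.
\item $\ob(\gl_n(A)) \geq \ob(\gl_{n+1}(A)) \geq \ob(A)$ for every
$n \geq 1$.
\end{enumerate}
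\end{prop}

\begin{proof}
(1) A product of $p$-reduced models is $p$-reduced. A primitive of its
$p$-th operation gives a primitive on each factor, by restriction and
projection. Now use Lemma \ref{lem:obs}.

\medskip \noindent
(2) The second inequality is seen on the induced model. For the first,
grade the induced model of $\gl_{n+1}(A)$ by the weights of conjugation by
$\operatorname{diag}(1, \ldots, 1, t)$. A coboundary of weight $0$ has a
primitive of weight $0$. So by Lemma \ref{lem:obs} and induction, for every
finite $p \leq \ob(\gl_{n+1}(A))$ this model can be made $p$-reduced by an
isotopy that preserves weights. The part of weight $0$ is a minimal model
of $\gl_n(A) \times \gl_1(A)$, and we apply (1).
\end{proof}

\section{DG Algebras from Presentations} \label{sec:pres}

All our examples are obtained from data of the following kind.

\begin{setup} \label{setup}
We are given two finite families $x$ and $y$ of noncommuting variables, an
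integer $p \geq 3$, and these noncommutative polynomials:
\begin{itemize}
\item A finite family $R(x)$ of homogeneous polynomials of degree $2$.
\item A polynomial $q(y, x)$ of degree $1$ in $y$ and degree $1$ in $x$,
possibly zero.
\item A polynomial $w(x)$ of degree $p$, which is either a monomial or an
iterated commutator of variables.
\end{itemize}
The {\em relations} are the members of $R$ and the polynomial $q + w$.
\end{setup}

We attach a DG algebra $A = \K \oplus A^1 \oplus A^2$ to these data. The
polynomial $w$ is computed by $p-1$ successive products or commutators. For
each of the $p-2$ intermediate results we introduce a new variable $u$, and
a new relation $u - v$, where $v$ is the product or commutator of two
earlier variables that defines $u$. In terms of the new variables $w$ is
quadratic, so now all relations have degree at most $2$.

Let $A^1$ have a basis $\{ a_g \}$ indexed by all the variables, and let
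$A^2$ have a basis $\{ b_\rho \}$ indexed by all the relations. The
differential and the product on $A^1$ are defined by the formula
\[ \mathrm{d} \xi + \xi^2 = \sum\nolimits_\rho b_\rho \otimes \rho ,
\quad \text{where} \quad \xi := \sum\nolimits_g a_g \otimes g . \]
The element $1 \in \K$ is a unit and a cocycle. Associativity and the
Leibniz rule hold because $A^i = 0$ for $i \geq 3$. If $R$, $q$ and $w$ are
Lie polynomials, then the product on $A^1$ is alternating, and $A$ is
commutative.

The differential sends $a_u$ to $b_{u-v}$, and kills the other basis
elements. Homotopy transfer along the contraction that cancels these pairs
solves the equations $u = v$ recursively. The result is a strictly unital
minimal model on $H = \K \oplus H^1 \oplus H^2$. The bases of $H^1$ and
$H^2$ are indexed by the original variables and relations, and
$\mu_j : (H^1)^{\otimes j} \to H^2$ is dual to the parts of degree $j$ of
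these relations. In particular only $\mu_2$ and $\mu_p$ can be nonzero.

We write $X$ and $Y$ for families of $n \times n$ matrices that are
substituted for $x$ and $y$.

\begin{prop} \label{prop:crit}
Assume Setup \textup{\ref{setup}}, and let $A$ be the DG algebra above.
\begin{enumerate}
\item Suppose that on $n \times n$ matrices there is an identity
\[ w(X) = q(U(X), X) + E(X)(R(X)) . \]
Here $U$ and $E$ are $\GL_n$-equivariant polynomial maps, homogeneous of
degrees $p-1$ and $p-2$ respectively, and the values of $E$ are linear
maps. Then $\gl_n(A)$ is formal.
\item Suppose there is a family $X$ of $n \times n$ matrices such that
$R(X) = 0$, and $w(X) \neq q(Y, X)$ for every $Y$. Then
$\ob(\gl_n(A)) = \ob(A) = p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V^i := H^i \otimes M_n$. The induced model is the semidirect product
of the Lie algebra $V^0 = \gl_n(\K)$ with an $\mathrm{L}_\infty$ algebra
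$V^1 \oplus V^2$. For degree reasons, the structure of the latter is the
same thing as its Maurer--Cartan map $V^1 \to V^2$. This map is
\[ \kappa(X, Y) = \bigl( R(X), \ q(Y, X) + w(X) \bigr) . \]
Write $\kappa = \kappa_2 + \kappa_p$ for its homogeneous decomposition.

Again for degree reasons, an isotopy from $\kappa$ to another structure
$\kappa'$ on $V^1 \oplus V^2$ is a pair of formal maps $f : V^1 \to V^1$ and
$G : V^1 \to \operatorname{End}(V^2)$, such that $f$ is tangent to the
identity, $G(0) = 1$, and $\kappa' \circ f = G \cdot \kappa$.

\medskip \noindent
(1) Define
\[ f(X, Y) := (X, \, Y + U(X)) , \qquad
G(X, Y)(s, s') := (s, \, s' - E(X)(s)) . \]
Then $\kappa_2 \circ f = G \cdot \kappa$. Since $p \geq 3$, this is an
isotopy from $\kappa$ to $\kappa_2$. We extend it by the identity on $V^0$,
letting the higher components vanish if an argument is in $V^0$. The
additional morphism equations say that $f$ and $G$ are equivariant, so they
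hold.

\medskip \noindent
(2) We have $\ob(\gl_n(A)) \geq \ob(A) \geq p$. Suppose the $p$-th operation
of the induced model is a coboundary. Restricting to arguments in $V^1$ we
get
\[ \kappa_p(v) = (\mathrm{d} \kappa_2)_v(\phi(v)) - \psi(v)(\kappa_2(v)) \]
for some polynomial maps $\phi : V^1 \to V^1$ and
$\psi : V^1 \to \operatorname{End}(V^2)$. At the point $v := (X, 0)$ we have
$\kappa_2(v) = 0$. So the last component of the equation reads
$w(X) = q(Y, X)$, where $Y$ is the second component of $\phi(v)$. This
contradicts the assumption. By Lemma \ref{lem:obs} we conclude that
$\ob(\gl_n(A)) = p$.
\end{proof}

\section{The Associative Range} \label{sec:ass}

A {\em trace monomial} is a word in matrix variables, possibly empty,
multiplied by traces of nonempty words. It defines a $\GL_n$-equivariant
map. We say that it {\em contains} the product $X_k X_l$ if these letters
are consecutive in the outer word, or cyclically consecutive inside a
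trace.

Fix integers $p \geq 3$ and $1 \leq r \leq p$. Let
\[ \Sigma := \{ (k, l) \mid 1 \leq k \leq r, \ 2 \leq l \leq r, \
k \neq l-1, \ k \neq l \} . \]

\begin{lem} \label{lem:det}
Let $n < r$. On $n \times n$ matrices there is an identity
\[ X_1 \cdots X_r = \sum_{j=1}^{r-1} (-1)^{r-j-1}
\tr(X_{j+1}) \cdots \tr(X_r) \, X_1 \cdots X_j + P , \]
where $P$ is a linear combination of multilinear trace monomials, each
containing a product $X_k X_l$ with $(k, l) \in \Sigma$.
\end{lem}

\begin{proof}
Take indices $i_0, \ldots, i_r \in \{ 1, \ldots, n \}$. Consider the
$r \times r$ matrix whose entry in position $(k, s)$ is
$(X_k)_{i_{k-1}, i_s}$. Since $n < r$, two of its columns are equal. We
expand its determinant, and sum over $i_1, \ldots, i_{r-1}$:
\[ \sum_{\sigma \in S_r} \operatorname{sgn}(\sigma)
\sum_{i_1, \ldots, i_{r-1}} \ \prod_{k=1}^r (X_k)_{i_{k-1}, i_{\sigma(k)}}
= 0 . \]
The inner sum is the $(i_0, i_r)$ entry of a trace monomial $T_\sigma$.

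Suppose that $\sigma(k) \notin \{ k-1, k, r \}$ for some $k$, and let
$l := \sigma(k) + 1$. Then $(k, l) \in \Sigma$. The column index of $X_k$ is
contracted with the row index of $X_l$, so $T_\sigma$ contains $X_k X_l$.

Otherwise let $j := \sigma^{-1}(r)$. By induction on $k$ we have
$\sigma(k) = k$ for $k < j$. The values $j, \ldots, r-1$ must then be taken,
in turn, at $j+1, \ldots, r$. So $\sigma$ is determined by $j$, its sign is
$(-1)^{r-j}$, and
$T_\sigma = \tr(X_{j+1}) \cdots \tr(X_r) \, X_1 \cdots X_j$.
The term with $j = r$ is $X_1 \cdots X_r$.
\end{proof}

\begin{dfn}
Let $A(r, p)$ be the DG algebra of Section \ref{sec:pres} for the variables
$x = (x_1, \ldots, x_r, z)$ and $y = (y_1, \ldots, y_{r-1})$, and the
polynomials
\[ R := \{ x_k x_l \}_{(k, l) \in \Sigma} , \qquad
q := \sum_{j=1}^{r-1} y_j x_j , \qquad w := z^{p-r} x_1 \cdots x_r . \]
\end{dfn}

\begin{prop} \label{prop:Arp}
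If $n < r$, then $\gl_n(A(r, p))$ is formal. If $n \geq r$, then
\[ \ob(\gl_n(A(r, p))) = \ob(A(r, p)) = p . \]
\end{prop}

\begin{proof}
Suppose $n < r$. Multiply the identity of Lemma \ref{lem:det} on the left by
$Z^{p-r}$. The sum over $j$ becomes $\sum_j U_j X_j$, where
\[ U_j := (-1)^{r-j-1} \tr(X_{j+1}) \cdots \tr(X_r) \,
Z^{p-r} X_1 \cdots X_{j-1} \]
has degree $p-1$. In each monomial of $Z^{p-r} P$ choose one product
$X_k X_l$ with $(k, l) \in \Sigma$, and treat it as an independent linear
argument. This defines the map $E$, and Proposition \ref{prop:crit}(1)
applies.

Suppose $n \geq r$. Let $e_{k,l}$ be the matrix units. Take $Z := 1$,
$X_k := e_{k,k+1}$ for $k < r$, and $X_r := e_{r,1}$. Then $R(X) = 0$ and
$w(X) = e_{1,1}$. The first column of $\sum_{j<r} Y_j X_j$ is zero for every
$Y$. So Proposition \ref{prop:crit}(2) applies.
\end{proof}

The algebra $A(n+1, n+1)$ proves Theorem \ref{thm:A}.

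\begin{exa}
For $n = 2$ the relations are
\[ x_1 x_3 , \qquad x_3 x_2 , \qquad y_1 x_1 + y_2 x_2 + x_1 x_2 x_3 . \]
The identity of Lemma \ref{lem:det} is $X_1$ times the polarized
Cayley--Hamilton identity
\[ X_2 X_3 + X_3 X_2 - \tr(X_2) X_3 - \tr(X_3) X_2
+ \tr(X_2) \tr(X_3) - \tr(X_3 X_2) = 0 . \]
\end{exa}

\begin{thm}[Classification] \label{thm:class}
Let $(p_n)_{n \geq 1}$ be a sequence in $\{ 3, 4, \ldots, \infty \}$, with
minimum $p$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a DG algebra $A$ such that $\ob(\gl_n(A)) = p_n$ for all
$n$.
\item[(ii)] There is such a DG algebra which is unital and finite
dimensional.
\item[(iii)] The sequence is non-increasing, and $p_n = p$ for all
$n \geq p$.
\end{enumerate}
Any algebra $A$ as in \textup{(i)} has $\ob(A) = p$.
\end{thm}

\begin{proof}
Assume (i), and let $s := \ob(A)$. By Proposition \ref{prop:basic}(2) the
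sequence is non-increasing, and $p_n \geq s$. If $s$ is finite, then $A$ is
not gauge $(s-2)$-formal, so $p_s = s$ by Theorem \ref{thm:man}. Hence
$p = s$ in all cases, and (iii) holds.

Assume (iii). Put $p_0 := \infty$, and let $J$ be the finite set of indices
$r \geq 1$ such that $p_r < p_{r-1}$. For $r \in J$ we have $p_{r-1} > p$,
and therefore $r \leq p \leq p_r$. So we can define
\[ A := \K \times \prod\nolimits_{r \in J} A(r, p_r) . \]
By Propositions \ref{prop:basic}(1) and \ref{prop:Arp}, the number
$\ob(\gl_n(A))$ is the infimum of the $p_r$ with $r \in J$ and $r \leq n$.
This equals $p_n$. Thus (iii) implies (ii), which trivially implies (i).
\end{proof}

\begin{cor} \label{cor:geom}
For every sequence satisfying condition \textup{(iii)} there is a smooth
projective $\K$-scheme, with a perfect complex $E$ on it, such that the DG
Lie algebra $\operatorname{REnd}(E^{\oplus n})$ has obstruction arity $p_n$
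for all $n$.
\end{cor}

\begin{proof}
Orlov \cite{Or} proved that the DG category of perfect modules over a finite
dimensional DG algebra with separable semisimple part embeds fully
faithfully in the DG category of perfect complexes on a smooth projective
scheme. The semisimple part of the algebra $A$ in the last proof is a
product of copies of $\K$. Take $E$ to be the image of the free module $A$.
\end{proof}

\section{Trace Polynomials and Harrison Cochains} \label{sec:trace}

Let $\Tr(p)$ be the vector space whose basis is the set of multilinear trace
monomials in $X_1, \ldots, X_p$. It contains the span $\Ass(p)$ of the
monomials without traces, and inside that the space $\Lie(p)$ of Lie
polynomials. We identify $P \in \Tr(p)$ with $\tr(X_0 P)$, which is a linear
combination of products of traces in $X_0, \ldots, X_p$. Under this
identification $\Ass(p)$ is the span of the single traces.

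For $\sigma \in S_k$ let $\tr_\sigma(u_1, \ldots, u_k)$ be the product of
the traces $\tr(u_i u_{\sigma(i)} u_{\sigma^2(i)} \cdots)$, one for each
cycle of $\sigma$. Define
\[ F(u_1, \ldots, u_k) := \sum_{\sigma \in S_k}
\operatorname{sgn}(\sigma) \tr_\sigma(u_1, \ldots, u_k) . \]
Up to sign, the single trace part of $F(u_1, \ldots, u_k)$ is the symmetric
expression
\[ \str(u_1, \ldots, u_k) := \sum\nolimits_\tau
\tr(u_1 u_{\tau(2)} \cdots u_{\tau(k)}) , \]
where $\tau$ runs over the permutations of $\{ 2, \ldots, k \}$.

\begin{thm}[{Procesi, Razmyslov, \cite{Pro, Ra}}] \label{thm:PR}
Evaluation is a surjection
\[ \Tr(p) \to \operatorname{Hom}(M_n^{\otimes p}, M_n)^{\GL_n} . \]
Its kernel $I_n(p)$ is spanned by the multilinear elements
\[ F(u_1, \ldots, u_{n+1}) \tr(v_1) \cdots \tr(v_s) , \]
where $s \geq 0$, and the $u_i$ and $v_j$ are nonempty words in
$X_0, \ldots, X_p$.
\end{thm}

We need two linear maps on $\Tr(p)$. The {\em abelianization} $\ab$ sends a
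product of traces to the partition of $\{ 0, \ldots, p \}$ that it defines,
viewed as a basis element of the vector space spanned by all partitions.

The {\em Lie projection} $\epsilon : \Tr(p) \to \Lie(p)$ kills the trace
monomials outside $\Ass(p)$. On $\Ass(p)$ it is given by the
Poincar\'e--Birkhoff--Witt theorem: it is the identity on Lie polynomials,
and it kills symmetrized products of two or more Lie polynomials. Let $P^*$
be the result of reversing all words in $P \in \Ass(p)$. The antipode
$P \mapsto (-1)^p P^*$ acts by $(-1)^j$ on symmetrized products of $j$ Lie
polynomials. Therefore
\begin{equation} \label{eqn:rev}
\epsilon(P^*) = (-1)^{p-1} \epsilon(P) .
\end{equation}

\begin{lem} \label{lem:lie}
Let $n \geq 2$. Assume that $p \leq n+1$, or that $p = n+2$ and $n$ is odd.
If $P \in I_n(p)$ and $\ab(P) = 0$, then $\epsilon(P) = 0$.
\end{lem}

\begin{proof}
Sorting permutations according to the image of one index gives
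\[ \tr(v) \, F(u_1, \ldots, u_k) = F(v, u_1, \ldots, u_k)
+ \sum\nolimits_i F(u_1, \ldots, v u_i, \ldots, u_k) . \]
Hence $P$ is a linear combination of elements $F(u_1, \ldots, u_k)$, where
the $u_i$ are nonempty words and $k \geq n+1$. The sets of letters of these
words form a partition $\pi$ of $\{ 0, \ldots, p \}$. The abelianization of
$F(u_1, \ldots, u_k)$ depends only on $\pi$, and it equals $\pi$ plus a
combination of strictly coarser partitions. So the abelianizations for
distinct $\pi$ are linearly independent. Since $\ab(P) = 0$, for each $\pi$
the coefficients of the terms that belong to $\pi$ have sum zero.

Because $p + 1 - k \leq 2$, the blocks of $\pi$ that are not singletons are
at most two pairs, or one triple. Write $u \circ v := uv + vu$. We see that
$P$ is a combination of elements $F(u_1, \ldots, u_k)$ with $k \geq 3$, in
which the arguments that are not single letters are as in one of these
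cases, with $a, b, c, d$ denoting letters:
\begin{enumerate}
\item[(a)] $[a,b]$; or $[a,b]$ and $[c,d]$; or $[a,[b,c]]$.
\item[(b)] $[a,b]$ and $c \circ d$; or $a \circ [b,c]$.
\end{enumerate}
It remains to show that $\epsilon$ kills $\str(u_1, \ldots, u_k)$ in both
cases.

In case (a) all the $u_i$ are Lie monomials. Say $X_0$ occurs in $u_1$. By
repeated use of the formula
\[ \str([v, u], u_2, \ldots, u_k) =
- \sum\nolimits_{i \geq 2} \str(u, u_2, \ldots, [v, u_i], \ldots, u_k) \]
we can assume that $u_1 = X_0$. The corresponding element of $\Ass(p)$ is
then a symmetrized product of $k - 1 \geq 2$ Lie polynomials, and $\epsilon$
kills it.

Case (b) occurs only when $p = n+2$, so $p$ is odd. Reversal of words
changes the sign of $\str(u_1, \ldots, u_k)$ in this case. By
(\ref{eqn:rev}) its Lie projection is zero.
\end{proof}

Now let $H$ be a graded commutative algebra. For an $S_p$-module $N(p)$
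define
\[ C^p(N) := \bigl( \operatorname{Hom}(H[1]^{\otimes p}, H[1])
\otimes N(p) \bigr)^{S_p} . \]
This is an exact functor of $N(p)$. The spaces $C^p(\Ass)$ and $C^p(\Lie)$
consist of the Hochschild and the Harrison cochains of $H$. By Theorem
\ref{thm:PR}, $C^p(\Tr / I_n)$ is the space of $\GL_n$-invariant
Chevalley--Eilenberg cochains of $\gl_n(H)$. The passage to the induced
model is the map $C^p(\Ass) \to C^p(\Tr / I_n)$.

The bracket of $\gl_n(H)$ is
$[a \otimes X, b \otimes Y] = ab \otimes [X, Y]$. So the formula for the
Chevalley--Eilenberg differential uses only two operations on trace
polynomials, besides renaming variables:
\[ P \mapsto P(\ldots, [X_i, X_j], \ldots) \qquad \text{and} \qquad
P \mapsto [X_i, P] . \]
The same formula defines a map $\delta : C^{p-1}(\Tr) \to C^p(\Tr)$, whose
restriction to $C^{p-1}(\Ass)$ is the Hochschild differential. Both
operations commute with $\epsilon$, and their images are killed by $\ab$.
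Thus
\begin{equation} \label{eqn:chain}
\epsilon \circ \delta = \delta \circ \epsilon \qquad \text{and} \qquad
\ab \circ \, \delta = 0 .
\end{equation}

\begin{prop} \label{prop:inj}
Let $n$ and $p$ be as in Lemma \textup{\ref{lem:lie}}, with $p \geq 3$, and
let $\mu \in C^p(\Lie)$. If the cochain of $\gl_n(H)$ induced by $\mu$ is a
coboundary, then $\mu$ is a Harrison coboundary.
\end{prop}

\begin{proof}
The cochains of $\gl_n(H)$ of a given arity form a rational representation
of $\GL_n$. So there is an invariant primitive. Lift it to
$\phi \in C^{p-1}(\Tr)$. Then $z := \mu - \delta \phi$ belongs to
$C^p(I_n)$. Since $\ab$ kills $\Lie(p)$, formula (\ref{eqn:chain}) gives
$\ab(z) = 0$. By exactness $z \in C^p(I_n \cap \operatorname{Ker} \ab)$, and
Lemma \ref{lem:lie} shows that $\epsilon(z) = 0$. This means that
$\mu = \delta(\epsilon(\phi))$.
\end{proof}

\section{Traces on a Polygon} \label{sec:poly}

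In this section $n \geq 2$ is even, and $p := n+2$. We view the indices
$0, \ldots, p$ as the vertices of a polygon, with edges $(i, i+1)$ for
$i \in \mathbb{Z} / (p+1)$. Let $L \subset \Tr(p)$ be the span of the
multilinear products of traces that have a factor $\tr([X_i, X_j] u)$, where
$i$ and $j$ are not adjacent and $u$ is a word. Define
\[ w := [X_1, [X_2, \ldots, [X_{p-1}, X_p] \cdots ]] . \]
Our goal is to prove that $\tr(X_0 w) \in I_n(p) + L$.

Given a word with distinct letters, call the edge $(i, i+1)$ {\em forward}
if $X_i$ occurs before $X_{i+1}$ in it.

\begin{lem} \label{lem:orient}
The following hold modulo $L$.
\begin{enumerate}
\item A product of two or more traces does not depend on the order of the
letters within each trace.
\item A single trace $\tr(u)$ depends only on the number of forward edges of
the word $u$.
\end{enumerate}
\end{lem}

\begin{proof}
A word orients the subgraph of the polygon spanned by its letters. Two words
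giving the same orientation are linear extensions of the same partial order.
So they are connected by transpositions of consecutive letters that are not
adjacent in the polygon, and their traces are interchangeable modulo $L$.

A source of the orientation can be moved to the front of the word, and then
to the end by cyclicity of the trace. This turns it into a sink. The reverse
move is also possible. If we record an orientation as a string of symbols
``forward'' and ``backward'', then these moves exchange any two neighboring
symbols that differ. This proves (2).

In (1) the subgraph of each trace is a disjoint union of paths. The move at
an end of a path changes the last symbol. Together with the exchanges, this
connects all orientations.
\end{proof}

Define a linear map $W$ from the span of the single traces to $\K[t]$, by
$W(\tr(u)) := t^k$, where $k$ is the number of forward edges of $u$. Moving
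the first letter of $u$ to the end does not change $k$, so $W$ is well
defined. Lemma \ref{lem:orient}(2) says that
$\operatorname{Ker} W \subset L$.

In the words of $X_0 w$ the edge $(0,1)$ is forward, and the edge $(p, 0)$
is not. Each of the $p-1$ commutators in $w$ contributes a factor $t - 1$.
Hence
\begin{equation} \label{eqn:Ww}
W(\tr(X_0 w)) = t \, (t-1)^{n+1} .
\end{equation}

For $a \geq 1$ the {\em Eulerian polynomial} is
$E_a := \sum_{\sigma \in S_a} t^{1 + \operatorname{asc}(\sigma)}$, where
$\operatorname{asc}$ counts ascents. We use its two classical properties
(see \cite[Section 1.4]{St}):
\begin{equation} \label{eqn:euler}
t^{a+1} E_a(1/t) = E_a(t) , \qquad
E_a(t) = (1-t)^{a+1} \sum\nolimits_{i \geq 1} i^a t^i .
\end{equation}

\begin{lem} \label{lem:span}
The polynomial $t \, (t-1)^n$ is a linear combination of the polynomials
$(1+t) E_n$ and $E_a E_{n-a}$, for $1 \leq a \leq n/2$.
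\end{lem}

\begin{proof}
Since $n$ is even, all the polynomials in the statement belong to the space
of polynomials $P$ with $P(0) = 0$ and $t^{n+2} P(1/t) = P(t)$. This space
has dimension $n/2 + 1$. So it suffices to show that $(1+t) E_n$ and the
$n/2$ products are linearly independent. The products are divisible by
$t^2$, and $(1+t) E_n$ is not. We are left with the products.

Suppose $\sum_a c_a E_a E_{n-a} = 0$. Define
\[ Q(s) := \sum\nolimits_a c_a
\bigl( s^a (1-s)^{n-a} + s^{n-a} (1-s)^a \bigr) . \]
Divide the relation by $(1-t)^{n+2}$, and take the coefficient of $t^N$. By
(\ref{eqn:euler}) we get $\sum_{i=0}^{N-1} Q(i/N) = 0$ for every
$N \geq 1$.

Expand $Q = \sum_k \gamma_k B_k(s)$ in Bernoulli polynomials. Since
$Q(1-s) = Q(s)$ and $B_k(1-s) = (-1)^k B_k(s)$, only even $k$ occur. The
multiplication formula $\sum_{i=0}^{N-1} B_k(i/N) = N^{1-k} B_k(0)$ gives
\[ \sum\nolimits_k \gamma_k B_k(0) \, N^{1-k} = 0
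\quad \text{for all } N \geq 1 . \]
The Bernoulli number $B_k(0)$ is nonzero for even $k$. Therefore $Q = 0$.
The polynomials $s^a (1-s)^{n-a}$, for $0 \leq a \leq n$, are linearly
independent, so all $c_a$ vanish.
\end{proof}

\begin{exa}
For $n = 2$ the lemma says that $t \, (t-1)^2 = (1+t) E_2 - 4 E_1^2$. For
$n = 4$ it says that
$t \, (t-1)^4 = (1+t) E_4 + 8 E_1 E_3 - 24 E_2^2$.
\end{exa}

\begin{prop} \label{prop:poly}
The element $\tr(X_0 w)$ belongs to $I_n(p) + L$.
\end{prop}

\begin{proof}
Put $c := [X_0, X_1]$. Let $u_0 := c X_2 + X_2 c$, and let
$u_a := c X_{a+2}$ for $1 \leq a \leq n/2$. For $0 \leq a \leq n/2$ define
\[ F_a := F(u_a, X_2, \ldots, X_{a+1}, X_{a+3}, \ldots, X_{n+2}) . \]
There are $n+1$ arguments, so $F_a \in I_n(p)$. By Lemma
\ref{lem:orient}(1), the terms of $F_a$ with two or more traces lie in $L$,
since they involve the commutator $c$. So $F_a$ is congruent modulo $L$, up
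to sign, to
\[ G_a := \sum\nolimits_v \tr(u_a v) , \]
where $v$ runs over all orderings of the $n$ remaining letters. Thus
$G_a \in I_n(p) + L$.

We compute $W(G_a)$. The edge $(0,1)$ contributes the factor $t-1$. Let
$a \geq 1$. Then the edges $(1,2)$ and $(a+2, a+3)$ are always forward, and
the edges $(a+1, a+2)$ and $(n+2, 0)$ never are. The other edges lie on two
disjoint paths, with $a$ and $n-a$ vertices, and $v$ is a shuffle of
arbitrary orderings of these two sets of letters. Hence
\[ W(G_a) = \binom{n}{a} (t-1) \, E_a E_{n-a} . \]
For $a = 0$ the edge $(1,2)$ contributes $1+t$, the edge $(2,3)$ is forward,
the edge $(n+2, 0)$ is not, and the other edges lie on one path with $n$
vertices. Hence
\[ W(G_0) = (t-1)(1+t) \, E_n . \]

By (\ref{eqn:Ww}) and Lemma \ref{lem:span}, the element $\tr(X_0 w)$ differs
from a linear combination of the $G_a$ by an element of
$\operatorname{Ker} W \subset L$.
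\end{proof}

\section{The Commutative Range} \label{sec:comm}

We now prove Theorem \ref{thm:C}, stated in terms of obstruction arities.

\begin{thm}[Commutative Range] \label{thm:comm}
Let $n \geq 2$, and let $N$ be the odd number among $n+1$ and $n+2$.
\begin{enumerate}
\item If $A$ is a commutative DG algebra with $\ob(A) \leq N$, then
$\ob(\gl_n(A)) = \ob(A)$.
\item There is a finite dimensional unital commutative DG algebra $A$ such
that $\ob(A) = N+1$ and $\gl_n(A)$ is formal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $p := \ob(A)$. We claim that $A$ has a $p$-reduced minimal
$\mathrm{C}_\infty$ model. Suppose $\mu$ is a $j$-reduced one, with $j < p$.
By Lemma \ref{lem:obs} we have $\mu_j = \delta \phi$ for a Hochschild
cochain $\phi$. By (\ref{eqn:chain}) we can replace $\phi$ with the Harrison
cochain $\epsilon(\phi)$. Conjugation by its exponential gives a
$(j+1)$-reduced $\mathrm{C}_\infty$ model, and the claim follows by
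induction.

For this model $\mu_p$ is not a coboundary, by Lemma \ref{lem:obs}.
According to Proposition \ref{prop:inj}, neither is the $p$-th operation of
the induced model. Another use of Lemma \ref{lem:obs} gives
$\ob(\gl_n(A)) = p$.

\medskip \noindent
(2) Let $p := N+1$. In Setup \ref{setup} take $x = (x_1, \ldots, x_p)$,
$y = (y_2, \ldots, y_{p-1})$, and
\[ R := \{ [x_i, x_j] \}_{j - i \geq 2} , \quad
q := \sum_{j=2}^{p-1} [y_j, x_j] , \quad
w := [x_1, [x_2, \ldots, [x_{p-1}, x_p] \cdots ]] . \]
These are Lie polynomials, so the resulting DG algebra $A$ is commutative.

The number $p - 2$ is even and at least $n$, so $I_{p-2}(p) \subset I_n(p)$.
By Proposition \ref{prop:poly}, on $n \times n$ matrices $\tr(X_0 w)$ is
equal to an element of $L$. Consider a spanning element of $L$, with the
factor $\tr([X_i, X_j] u)$, where $i < j$. If $i \geq 1$, then $[x_i, x_j]$
belongs to $R$. If $i = 0$, then $2 \leq j \leq p-1$, and this factor equals
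$-\tr(X_0 [u, X_j])$. Removing $X_0$ by nondegeneracy of the trace pairing,
we obtain an identity
\[ w(X) = \sum_{j=2}^{p-1} [U_j(X), X_j] + E(X)(R(X)) , \]
where the $U_j$ and $E$ are given by trace polynomials of degrees $p-1$ and
$p-2$ in $X$. Proposition \ref{prop:crit}(1) says that $\gl_n(A)$ is formal.

To compute $\ob(A)$ we use matrices of size $p+1$. Take $X_k := e_{k,k+1}$
for $1 \leq k \leq p$. Then $R(X) = 0$ and $w(X) = e_{1,p+1}$. The matrix
$X_0 := e_{p+1,1}$ commutes with $X_2, \ldots, X_{p-1}$. So
$\tr(X_0 \, q(Y, X)) = 0$ for every $Y$, whereas $\tr(X_0 \, w(X)) = 1$. By
Proposition \ref{prop:crit}(2) we have $\ob(A) = p$.
\end{proof}

\begin{rem}
The example in part (2) can be made simply connected. Give $x_i$ weight $1$
and $y_j$ weight $p-1$, and give each auxiliary variable the weight of the
commutator it stands for. All relations are then homogeneous, so $A$ has a
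weight grading, which is respected by the isotopy that we constructed. Now
raise the degree of each element by twice its weight. No signs change, and a
coboundary of weight $0$ still has a primitive of weight $0$. So the
conclusions of part (2) continue to hold, and the new algebra has
$A^0 = \K$ and $A^1 = 0$.
\end{rem}

Two questions remain.

\begin{que}
Which of the sequences in Theorem \ref{thm:class} come from commutative DG
algebras? The first term must be $\infty$, and Theorem \ref{thm:comm}(1)
gives a further condition. We do not know whether these conditions suffice.
\end{que}

\begin{que}
Can the perfect complex in Corollary \ref{cor:geom} be replaced by a vector
bundle, on a variety whose dimension is bounded independently of the
sequence?
\end{que}

\end{document}
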